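# Limitations of Undirected Self-Assembly at Temperature 1

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study temperature 1 tile assembly systems whose growth stays in a half-plane, assuming neither determinism nor pumpability. We prove that if a set $X$ weakly self-assembles in such a system, then every row of $X$ is eventually periodic. If $X$ strictly self-assembles, then every infinite boundary curve of $X$ is eventually periodic. These systems can therefore write only regular unary languages along the axis, whereas at temperature 2 every decidable one can be written. We also show that such a system either has a finite terminal assembly or can grow an eventually periodic infinite path. This rules out error-free, terminating simulation of Turing machines in a half-plane. The corresponding questions for the whole plane remain open.

## 1 Introduction

In Winfree's abstract Tile Assembly Model [13], square tiles attach one at a time to a seed. At temperature 2 a tile can be made to wait for two neighbors, and this suffices for universal computation. At temperature 1 a single matching glue is enough for attachment, and it is a long-standing question whether the planar model can then compute.

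Doty, Patitz and Summers [5] gave evidence that it cannot. They proved that a set that weakly self-assembles at temperature 1 is a finite union of semi-doubly periodic sets, provided that the system is *pumpable* and *directed* (it has only one terminal assembly). They asked whether the two hypotheses can be removed. Pumpability has since been removed, through the pumping lemma of Meunier, Regnault and Woods [10] and the work of Meunier and Regnault [9]; see also Durand-Lose, Hoogeboom and Jonoska [6]. Ivanov and Regnault [7] showed that a finite terminal assembly of a directed system has diameter linear in the size of the system.

Directedness has not been removed, and undirected systems do behave differently. They can force assemblies of superlinear diameter [8], they can simulate Turing machines with a small probability of error [4], and the existence of an infinite path of tiles is undecidable [1]. The lemma of [10] says that a long path can be either pumped or blocked. In an undirected system this leaves a gap, since whatever blocks one path might carry on the computation in its place. The closest earlier result is due to Meunier and Woods [11]. They exclude simulations of a Turing machine, directed or not, that stay in a prescribed finite rectangle and report the answer in its last column.

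We consider all temperature 1 systems whose assemblies stay in a half-plane. The assemblies may be infinite, and different runs may produce different ones. We prove three things.

1. Such a system has a finite terminal assembly or can grow an eventually periodic infinite path (Theorem 4.2).
2. A pattern that it paints in every run is eventually periodic along every row (Theorem 4.3(1)).
3. A shape that it builds in every run has eventually periodic boundary curves (Theorem 4.3(2)).

The second statement concerns the standard way of presenting a computation by self-assembly, in which the work is done above an axis and the answers are painted along it [5, 12]. In that format, temperature 1 yields exactly the regular unary languages. We do not obtain the full statement asked for in [5], which concerns the entire pattern and allows growth in the whole plane.

The proofs use right-priority paths, rays drawn from visible glues, and branches that enclose a region on their left. These ideas come from [11] and [10]. The new ingredients are an inductive certificate that a whole subtree of possible growth can be shut down, and a way of finding cuts across which such certificates can be moved.

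Section 2 recalls the model, and Section 3 defines the notions used in the proofs. Section 4 states the main theorem and sketches the argument. Section 5 draws the consequences for computation, and Section 6 discusses what remains open. The proofs of the theorems in Section 4 are in Section 7.

## 2 The Abstract Tile Assembly Model

We call the points of $\mathbb{Z}^2$ *cells*. A *tile type* is a unit square with a glue on each side, and a glue has a label and a nonnegative strength. An *assembly* over a finite set $T$ of tile types is a partial function $\alpha:\mathbb{Z}^2\dashrightarrow T$. Adjacent tiles *bind* if their abutting glues are equal and have positive strength.

A temperature 1 *tile assembly system* (TAS) is a triple $\mathcal{T}=(T,\sigma,1)$, where the *seed* $\sigma$ is a finite assembly with connected binding graph. An assembly is *producible* if it contains $\sigma$ and has connected binding graph. A producible assembly is *terminal* if no tile can be added to it. Every producible assembly extends to a terminal one.

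A set $X$ *weakly self-assembles* in $\mathcal{T}$ if some tile types can be colored black so that, in every terminal assembly, $X$ is the set of cells holding black tiles. It *strictly self-assembles* if it is the domain of every terminal assembly. We call $\mathcal{T}$ a *half-plane system* if all its producible assemblies lie in $\mathbb{Z}\times\mathbb{N}$.

We use one outside result, Büchi's theorem [3]: *every nonempty set of infinite words over a finite alphabet that is definable in monadic second-order logic contains an eventually periodic word.* Büchi automata are applied to assemblies of bounded width in [2].

## 3 Ports, Dead Paths, and Gates

Let $\mathcal{T}=(T,\sigma,1)$ be a half-plane system. We translate it so that row $0$ is the lowest row that ever receives a tile. We may replace $\sigma$ by any finite producible assembly, since terminal assemblies of the new system are terminal assemblies of the old one. So we assume that $\sigma$ has a tile in row $0$. Compass directions are absolute, while "left" and "right" are relative to the direction of growth.

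For each glue of positive strength and each side on which some tile type carries it, fix one such type. A *port* is a directed lattice edge, from a *source* to a *target*, labeled by a glue to which a tile at the target could bind. To *grow* the port is to place the fixed type at its target. The ports that leave the new tile through its other three sides are its *children*, ordered from right to left. A port counts as one of its own descendants.

A port of an assembly is *open* if its target is empty. A producible assembly is terminal exactly when it has no open port. To *finish* a set of ports is to grow descendants of them until none is open.

A *ray* is an infinite sequence of ports, each a child of the previous one, that visits no cell twice and has eventually periodic labels and directions. It has a periodic *tail* $B$ and a period vector $\vec v$ with $B+\vec v\subseteq B$. Its *direction* is the angle of $\vec v$. We write $B^\infty$ for the two-way infinite periodic extension of $B$.

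An assembly grown from $\sigma$ has a *tree*, consisting of a fixed spanning tree of $\sigma$ and the edges of the grown ports. We join a tile of $\sigma$ in row $0$ to the *ground*, the line $y=-1$, by a unit *root edge*. The *faces* of the assembly are the components of $\{y>-1\}$ minus the tree.

A *domain* is an open, simply connected set $D\subseteq\mathbb{R}^2$ whose boundary is traced by one two-way infinite polygonal walk, its *contour*, which tends to infinity at both ends. A boundary point gives one *position* for each visit of the contour. Looking into $D$, we order the positions from right to left, and we order ports at the same position by angle. We use two forms of the Jordan curve theorem.

- An arc in $D$ between two positions cuts off a bounded region, adjacent to the positions between them.
- A simple curve in $D$ from a position to infinity splits $D$ into a right part and a left part.

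An *arena* $(D,g)$ is a domain together with a port $g$ that enters it from a position called the *start*. The start is either the source of $g$ or the midpoint of its edge. It divides the contour into a *right contour* and a *left contour*.

A *path* of the arena is a sequence $p=(g_0,\dots,g_m)$ of ports with $g_0=g$, each a child of the previous one, such that the curve from the start through the targets of $g_0,\dots,g_{m-1}$ is simple and runs in $D$. The port $g_m$, not yet grown, is the *tip*. Let $D_p$ be $D$ minus the curve. The path is *blocked* if its tip runs into the boundary of $D_p$. It is a *left hit* if the position of first contact lies to the left of the tip.

The *children* of an unblocked path are obtained by appending a child of its tip. If $q$ extends $p$, the *right branches of $q$ beyond $p$* are the paths that follow $q$ at least through $p$ and then end with a child to the right of the one that $q$ uses.

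**Definition 3.1.** The *dead* paths of an arena form the least set closed under these rules.

- (D1) A blocked path is dead.
- (D2) An unblocked path is dead if all its children are dead.
- (D3) A path $p$ is dead if some extension $q$ makes a left hit on the boundary of $D_p$, and all right branches of $q$ beyond $p$ are dead.

The *rank* of a dead path is the least depth of a derivation. Other paths are *alive*. An arena, or its port $g$, is dead or alive according as the path $(g)$ is. A path is *safe* if all its right branches beyond $(g)$ are dead, and a ray is safe if all its finite prefixes are safe paths.

The reason for (D3) is that growing $q$ encloses all of its left branches, whatever they might have done. The rule survives the addition of obstacles on the left, since these only make the hit come sooner.

A domain $D$ is a *wedge* if, after a rotation by a multiple of $90^\circ$, the right end of its contour is a periodic curve running east (the *floor*), $D$ is bounded below, and all points of $D$ far enough east lie above the floor.

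**Definition 3.2.** Let $(D,g)$ be an arena in which $D$ is a wedge.

An *outgrowth* is a tree of descendants of $g$ grown inside $D$, with one *marked* open port. The tree may have finitely many infinite branches, none of them to the right of the marked port. The *trivial* outgrowth has no tiles and marks $g$.

A *family* is a set of outgrowths that contains the trivial one and in which every member can be advanced: growing the marked port and marking a suitable child gives another member. An infinite sequence of such advances is a *trunk* of the member.

A *gate* is a nontrivial member together with a *cut*. The cut is a simple curve along half-integer grid lines that leaves the midpoint of the marked port toward its right, runs in $D$ without meeting the tree, and either ends on the floor or goes to infinity. Remove from $D$ the tree, the first half of the marked edge, and the cut. The component containing the target of the marked port is the *front*, which we regard as an arena starting at the midpoint. The *type* of the gate, or of its front, consists of the marked port and the right contour of the front, up to translation.

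The gate is *firm* if no member obtained from it by further growth inside the front has a marked port that crosses the cut.

## 4 Main Result

**Definition 4.1.** As in [5], a set is *semi-doubly periodic* if it has the form $\{\vec b+n\vec u+m\vec v \mid n,m\in\mathbb{N}\}$.

For $X\subseteq\mathbb{Z}^2$, regard the cells as unit squares, and orient each side between a square in $X$ and a square outside $X$ so that $X$ is on its left. Joining these sides, and turning left wherever there is a choice, gives the *boundary curves* of $X$.

**Theorem 4.2.** *Every half-plane system has a finite terminal assembly or a producible assembly that contains a ray.*

Our main theorem is the following.

**Theorem 4.3.** *Let $\mathcal{T}=(T,\sigma,1)$ be a half-plane system.*

1. *If $X$ weakly self-assembles in $\mathcal{T}$, then for every $H\in\mathbb{N}$ the set $X\cap(\mathbb{Z}\times\{0,\dots,H\})$ is a finite union of semi-doubly periodic sets.*
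2. *If $X$ strictly self-assembles in $\mathcal{T}$, then the steps of every infinite boundary curve of $X$ are eventually periodic in both directions.*

The proofs are in the technical appendix, and the idea is as follows. All terminal assemblies agree about $X$, so we may choose the order of growth. Dead ports can be finished with finitely many tiles if we treat them from left to right. From an alive port we find a nested sequence of firm gates, whose types range over a finite set. The safe paths beyond such a gate depend only on its type, so a repeated type gives a ray. Its direction lies in a finite set depending only on $T$. This proves Theorem 4.2.

For Theorem 4.3 we grow rays so as to narrow the face that contains the eastern end of the strip. Each ray is covered with a periodic layer of tiles, which leaves only finitely many open ports. If these ports kept producing parallel rays, a repeated type would yield a ray pointing further clockwise. Such turns can be forced only finitely often. In the end either the face is finished or the strip is covered by periodic material.

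## 5 An Application to Computation

Patitz and Summers [12] showed that $A\times\{0\}$ weakly self-assembles at temperature 2 for every decidable $A\subseteq\mathbb{N}$. At temperature 1 we obtain an exact characterization.

**Theorem 5.1.** *For $A\subseteq\mathbb{N}$, the set $A\times\{0\}$ weakly self-assembles in a half-plane system if and only if $\{0^n\mid n\in A\}$ is regular.*

*Proof.* The language is regular exactly when $A$ is eventually periodic. Theorem 4.3(1) shows that this condition is necessary. It is sufficient because a single row, made of a hard-coded prefix and a cycle of tile types, paints any such set. $\square$

For shapes, the half-plane hypothesis is a condition on $X$ alone. For example, Theorem 4.3(2) shows that no temperature 1 TAS strictly self-assembles $\{(x,y)\in\mathbb{N}^2\mid y^2\le x\}$.

We turn to computations that terminate.

**Theorem 5.2.** *There is a computable function $f$ with the following property. If a half-plane system has at most $n$ tile types, a seed inside $[-n,n]\times[0,n]$, and only finite terminal assemblies, then one of its terminal assemblies has at most $f(n)$ tiles.*

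*Proof.* Up to renaming glues and replacing positive strengths by 1, finitely many temperature 1 systems meet the size bounds. For each of them, search simultaneously for a finite terminal assembly, a producible ray, and a producible tile below row $0$. A proposed ray can be checked in finite time, because only boundedly many of its periods can meet the seed, the initial segment, or any one period.

By Theorem 4.2, one of the searches succeeds. For a system as in the statement, only the first can. Let $f(n)$ be the largest size of a terminal assembly found. $\square$

**Corollary 5.3.** *No algorithm converts each Turing machine $M$ into a temperature 1 TAS so that, whenever $M$ halts after $t$ steps, the TAS is a half-plane system whose terminal assemblies are all finite and have at least $t$ tiles.*

*Proof.* Theorem 5.2 would bound $t$ computably in terms of $M$, and so decide the halting problem. $\square$

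The standard temperature 2 simulation [13] has the stated properties. The corollary assumes nothing about how the tape or the answer is represented.

## 6 Conclusion

In a half-plane, nondeterminism does not enable temperature 1 systems to write a nonregular language on an axis, to draw an aperiodic boundary, or to simulate terminating computations without error. We expect more to be true.

**Conjecture 6.1.** *Every temperature 1 TAS has a terminal assembly in which the cells holding each tile type form a finite union of semi-doubly periodic sets.*

This would answer the question of [5] completely. Two obstacles remain. In the whole plane, growth may wind around the seed and recross every straight cut, so our construction of firm gates fails. In a half-plane, our argument allows the period in Theorem 4.3(1) to grow with $H$. In particular, it does not exclude weak self-assembly of the discrete Sierpinski triangle, each of whose rows is periodic.

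## 7 Technical Appendix

We first show that obstacles on the left preserve deadness, and that dead ports can really be shut down.

**Lemma 7.1.** *Let $(D',g)$ and $(D,g)$ be arenas with the same start and right contour, and let $D'\subseteq D$. A path of $D'$ that is dead in $D$ is dead in $D'$. The new derivation is no deeper than the old one and uses only prefixes of its paths.*

*Proof.* Use induction on the derivation. A path blocked in $D'$ is dead there. Any other path is unblocked in both arenas, and (D2) passes to the children.

For (D3), follow the extension $q$ of $p$ until it is first blocked in $D'$. The contact is either the original hit or a contact with a new part of the boundary. New parts belong to the left contour. So the truncated path is a left hit on the boundary of $D'_p$, and its right branches are dead by induction. $\square$

Call an open port *sealed* if it points into the inside of a cycle made of tree edges and one further edge between adjacent tiles. Growth from a sealed port stays inside that cycle.

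**Lemma 7.2.** *Let $g$ be a port of an assembly facing a face $D$, and suppose that $(D,g)$ is a dead arena. By growing finitely many ports, all on paths of the derivation, we can arrange that every open descendant of $g$ is sealed.*

*Proof.* Use induction on the rank. In case (D1), $g$ is not open. In case (D2), grow $g$ and treat its children from left to right.

In case (D3), grow $q$ up to its tip. The tip hits a tile, since no port points to the ground. The resulting cycle seals all ports on the left side of $q$. Now treat the right branches, again from left to right.

In both cases, whatever has been grown beyond a branch before its turn is attached to its left. By Lemma 7.1 the branch is still dead, with no greater rank. $\square$

In particular, finitely many dead ports facing $D$ can be finished with finitely many tiles, by treating them from left to right.

The next lemma moves derivations between arenas.

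**Lemma 7.3.** *Let $A$ and $A'$ be arenas with the same port. Suppose that every $p$ that is a safe path in both satisfies the following conditions.*

1. *If $p$ is unblocked in $A'$, then it is unblocked in $A$.*
2. *If $p$ is blocked in $A'$, then it is dead in $A$.*
3. *If $p$ is a left hit in $A'$, then it is a left hit at the same point in $A$.*

*Then every safe path of $A'$ is a safe path of $A$, and it is dead in $A$ if it is dead in $A'$.*

*Proof.* Let $I(r)$ be the statement that every path safe in both arenas, and dead in $A'$ with rank at most $r$, is dead in $A$. It has the following consequence. Suppose that $p$ is safe in both, that $q$ extends $p$ in $A'$, and that the right branches of $q$ beyond $p$ are dead in $A'$ with rank at most $r$. Then $q$ is safe in both. To see this, walk along $q$. Condition 1 allows each step in $A$. Taking the right branches from right to left, each is safe in both arenas when its turn comes, so $I(r)$ makes it dead in $A$.

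We prove $I(r)$ by induction. For (D1), use condition 2. For (D2), the consequence makes every child safe in both arenas, so every child is dead in $A$. For (D3), it makes the extension safe in both, and condition 3 lets us apply (D3) in $A$. Finally, the consequence with $p=(g)$ shows that safe paths of $A'$ are safe in $A$. $\square$

**Corollary 7.4.**

(a) *Two alive arenas with the same port, start, and right contour have the same safe paths.*

(b) *Let $(D,g)$ be alive. Let $(G,g)$ be cut out of it along cuts that become part of the right contour of $G$. Suppose that every safe path of $D$ that runs in $G$ and whose tip crosses a cut is dead in $D$. Then $(G,g)$ is alive, and its safe paths are safe in $D$.*

*Proof.* (a) In an alive arena no safe path hits the left contour, by (D3). So a safe path is blocked exactly when its tip meets the right contour or its own curve, and a left hit can occur only on its own curve. Lemma 7.3 therefore applies in both directions.

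(b) Apply Lemma 7.3 with $A=(D,g)$ and $A'=(G,g)$. A path blocked in $G$ is blocked in $D$ or crosses a cut, and contacts with cuts are not left hits. $\square$

The following lemma is purely geometric. We will apply it to two different families.

**Lemma 7.5.** *Every family in a wedge $D$ has a firm gate whose front is a wedge. With the floor running east, the cut has one of these forms:*

1. *a half-line pointing east or north;*
2. *a half-unit segment pointing south, followed by a half-line pointing east;*
3. *a segment pointing south that ends on the floor and begins at most $1/2$ above the highest point of the floor.*

*A half-line pointing north is needed only if $D$ contains an infinite path running west at bounded height.*

*Proof.* Choose half-integers $a,c,h$ such that the right contour and the edge of $g$ lie in $\{x>a,\ y<h-1\}$. Take $c$ far to the east of $g$ and of the nonperiodic part of the right contour. For $c'\ge c$ and a height $j\le\infty$ above the floor, let $S(c',j)$ be the region between the floor and height $j$ that lies beyond the vertical line rising from the floor at $x=c'$. Call a region *clean* for a member if it contains none of the member's tiles.

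We use one observation repeatedly. Let $P$ be the infinite curve formed by the tree path to a member's marked port and a trunk of that member. Let $\gamma$ be a curve on half-integer lines that crosses neither the right contour nor the member's tree, and whose far end lies to the right of $P$. If the trunk has a last crossing along $\gamma$, then the rest of $\gamma$ lies to the right of $P$. So this crossing gives a gate, with the rest of $\gamma$ as its cut.

If a gate is not firm, call a member that shows this a *witness*. A witness is grown inside the front, so clean regions behind the cut remain clean for it. When the observation applies to the cut and a trunk of the witness, it gives a gate strictly further along the cut.

*Step 1. If a trunk of a member enters a region $S(c',j)$ that is clean for the member, then there is a firm gate of form 2 or 3.*

The trunk has a horizontal edge with an endpoint in the region. Take a lowest one, with midpoint $(c'',r)$. The segment from this midpoint down to the floor is the cut of a gate. If $r$ is at most $1/2$ above the floor's highest point, pass repeatedly to a witness and a gate further down. The segment is finite, so we reach a firm gate of form 3.

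Otherwise the trunk avoids $S(c'',r-1/2)$, since visiting it would require a lower horizontal edge. The same edge then gives a gate of form 2, with this clean region behind its cut. If that gate is not firm, a trunk of a witness enters the region. Its height is finite and smaller than $j$, so we conclude by induction.

*Step 2. If a gate has as its cut a half-line pointing east at height $j\ge h$, and $S(c,j)$ is clean for it, then there is a firm gate.*

Suppose that the gate is not firm, and take a trunk of a witness. If the trunk enters $S(c,j)$, use Step 1. Otherwise that region, and hence the far end of the cut, lies to the right of $P$. We obtain a gate further east on the same line, still west of $c$, for which $S(c,j)$ is clean. This can happen only finitely often.

*Step 3. The general case.*

Take a trunk of the trivial member. If it enters $S(c,\infty)$, use Step 1. If it does not, but crosses $y=h$, apply Step 2 to its easternmost crossing. In the remaining case it runs west at bounded height. Its highest crossing of $x=a$ is then a gate with a cut pointing north. The region $Q\cup S(c,\infty)$, where $Q=\{x>a,\ y>h\}$, is clean and lies behind the cut.

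Suppose that this gate is not firm, and take a trunk of a witness. There are three possibilities.

- The trunk enters $S(c,\infty)$. Use Step 1.
- It enters $Q$ but not $S(c,\infty)$. Then it has a vertical edge with an endpoint in $Q$. Apply Step 2 to its easternmost crossing of the horizontal line that bisects this edge.
- It enters neither. Then we obtain a higher gate on $x=a$, still below $h$, for which both regions are clean.

The last possibility can occur only finitely often.

A front whose cut points north avoids $Q\cup S(c,\infty)$, so it is a wedge after rotation. The other fronts are wedges without rotation. $\square$

Call a type *free* if its right contour is a half-line, possibly preceded by a half-unit segment. There are finitely many free types for $T$. If Lemma 7.5 is applied repeatedly, each time inside the previous front, then every floor is part of the original floor or is a half-line. Every resulting type is thus free or of form 3 over the original floor. Hence *only finitely many types occur in such a sequence*.

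**Lemma 7.6.** *There is a finite set $Z$ of directions, depending only on $T$ and containing the four axis directions, such that every alive arena whose domain is a wedge has a safe ray with direction in $Z$.*

*Proof.* In an alive arena the alive safe paths, with their tips marked, form a family: we advance to the rightmost alive child. Let $G_0$ be the given arena, and let $G_{n+1}$ be the front of a firm gate for this family in $G_n$. By Corollary 7.4(b), $G_{n+1}$ is alive. Its safe paths, preceded by the ports leading to the gate, are safe in $G_n$.

Choose $1\le i<j$ such that $G_i$ and $G_j$ have the same type, under a translation by $\vec v$. Let $u$ be the sequence of ports from the port of $G_i$ up to, but excluding, the port of $G_j$. If $p$ is safe in $G_i$, then $p+\vec v$ is safe in $G_j$ by Corollary 7.4(a). So $u$ followed by $p+\vec v$ is safe in $G_i$. By induction,
$$u,\quad u+\vec v,\quad u+2\vec v,\quad\dots$$
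is a safe ray in $G_i$, and it gives a safe ray in $G_0$.

For each free type that belongs to some alive wedge, fix one safe ray. By Corollary 7.4(a), it is safe in every alive arena of that type. Let $Z$ consist of the directions of these rays and the axis directions. If some $G_n$ has a free type, use its fixed ray. Otherwise all the gates have form 3 over the original floor, and $\vec v$ is parallel to that floor. $\square$

*Proof (of Theorem 4.2).* The seed has a single face, which is a wedge. If all its open ports are dead, Lemma 7.2 gives a finite terminal assembly. Otherwise Lemma 7.6 gives a ray. $\square$

The next two lemmas are the applications of Büchi's theorem.

**Lemma 7.7.** *Suppose that a set of ports can be finished by growth inside a half-strip parallel to an integer vector $\vec v$. Suppose also that these ports, and the face into which they point, are eventually $\vec v$-periodic along the half-strip. Then the ports can be finished inside the half-strip by growth that is eventually periodic under a multiple of $\vec v$.*

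*Proof.* Divide the half-strip into translates of a finite block. Let a letter record the added tiles in a block together with their parent edges. We require that each added tile results from growing its parent edge, that parent edges join it to one of the given ports, and that no descendant of those ports is open. These conditions are expressible in monadic second-order logic, and some word satisfies them. $\square$

**Lemma 7.8.** *Let $B$ be the tail of a ray, let $\vec v$ be a period vector of length at least 3, and choose a side of $B^\infty$. One of the following can be grown on that side, as pairwise disjoint translates by all sufficiently large multiples of $\vec v$:*

1. *a finite forest, after which only finitely many ports on that side are open;*
2. *a ray not parallel to $\vec v$, which we call a tooth.*

*Proof.* In the cylinder $\mathbb{Z}^2/\mathbb{Z}\vec v$, the path $B^\infty$ becomes a simple cycle. Finish its ports on the chosen side, inside the cylinder. If finitely many tiles are added, lifting their trees to the plane gives alternative 1.

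Otherwise König's lemma gives an infinite branch. Such branches from a given port are definable in monadic second-order logic, when the half-cylinder is read block by block. So there is one whose cells and ports form an eventually periodic picture. This branch eventually visits two cells that correspond under the period, and it repeats from then on. Its lifts are the teeth. $\square$

Since the translates are pairwise disjoint, the distant ones avoid any given finite set.

Fix a position $s$ on the contour of $\sigma$. Call the ports to the left of $s$, and their descendants, *eligible*. A *frame* is an assembly grown by eligible ports, together with a face $D$ whose contour consists of a floor, a finite middle part, and a ceiling.

- The *floor* has no open port. It is part of the ground, or the upper side of the tail of an eastward ray carrying a periodic row of finite trees.
- The *ceiling* has a direction $\theta\in(0,\pi]$. It is part of the ground, with $\theta=\pi$, or the right side of the tail of a ray of direction $\theta$ carrying a periodic row of finite trees.

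The rows of trees may be empty. The seed is a frame, and the face of a frame is a wedge.

**Proposition 7.9.** *For every $K\ge1$, one of the following can be grown by eligible ports:*

(A) *$K$ eastward rays with disjoint tails;*

(B) *an eastward ray with teeth on its upper side;*

(C) *a frame in which the eligible ports facing $D$ can be finished, either by finitely many tiles or by eventually periodic growth in a half-strip along the ceiling.*

*Proof.* Assume that (A) and (B) are impossible. Put
$$m(\theta)=|Z\cap[0,\theta]|+|Z\cap[0,\theta)|.$$
Choose a frame with as many disjoint eastward tails as possible and, subject to that, with $m(\theta)$ least. Remove the periodic row of trees from its ceiling. Call a frame *extremal* if it extends this one and has the same floor, up to a finite part, and the same $\theta$.

In an extremal frame, consider a ray in $D$ that starts at an eligible port. Its direction $\varphi$ lies in $[0,\theta]$. If $\varphi=0$, then Lemma 7.8 gives (B) or a frame with another eastward tail. If $\varphi>0$, the ray can serve as a new ceiling. Therefore every such ray satisfies
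$$\varphi>0\quad\text{and}\quad m(\varphi)=m(\theta).\tag{$*$}$$

**Case 1: $\theta\notin Z$.** By $(*)$ and Lemma 7.6, every eligible port facing $D$ in an extremal frame is dead. We arrange that the derivations have bounded size.

Let $B$ be the tail in the ceiling, with period vector $\vec v$. Since $0<\theta<\pi$, this vector points upward. Let $M$ be the finite set of cells of $\sigma$ and of the tree path from $\sigma$ to $B$. Among the finite forests that can be grown on the right side of $B^\infty$ in an otherwise empty plane, choose $\Phi$ to cover as many cells of $M$ as possible. Let $\vec w$ be a positive multiple of $\vec v$ for which the forests $\Phi+i\vec w$ are pairwise disjoint, and grow them for all large $i$. The frame is still extremal.

We claim that paths from ports far up the ceiling descend by at most a constant. Take such a path and extend it backward through its copy of $\Phi$, if any, so that it begins at a tile $b$ of $B$. Choose $i$ such that $b\in B+i\vec w$, the forest $\Phi+i\vec w$ is not the copy just used, and the height of $b$ exceeds $iw_y$ by at most a constant. For a distant port $i$ is large, so $\Phi+i\vec w$ has been grown.

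As long as the path avoids $B^\infty$ and $M+i\vec w$, its translate by $-i\vec w$ can be grown from the producible assembly on $M\cup B$. By the half-plane hypothesis, this part of the path has height at least $iw_y$. The next cell cannot lie on $B^\infty$, because at that height it would belong to $B$ and be occupied. Nor can it lie in $M+i\vec w$, because the path together with $\Phi+i\vec w$ would contradict the choice of $\Phi$. This proves the claim.

Above some height, $D$ is periodic under $\vec w$. By the claim, a derivation for a distant port therefore translates to all its copies further up. So there is a bound $L$ on the lengths of the paths needed in the derivations of all eligible ports facing $D$.

For each $n$, take the rightmost $n$ of these ports and treat them from left to right by Lemmas 7.1 and 7.2. Every added tile is joined to the frame by at most $L$ edges. Since the ceiling is periodic, the sealing cycles have length bounded independently of $n$. By König's lemma these assemblies have a limit along a subsequence. In the limit, every eligible open port facing $D$ is sealed by a cycle of bounded length. These ports can thus be finished inside a half-strip along $B$, and Lemma 7.7 gives (C).

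**Case 2: $\theta\in Z$.** Now $(*)$ says that every ray under consideration has direction exactly $\theta$.

Alternative 1 of Lemma 7.8 holds on the right side of each such ray, and of the ray in the ceiling. Indeed, a distant tooth would be producible, so it could not point downward, and its direction would lie in $[0,\theta)$. It would avoid the finite middle part. It would also avoid the floor, since it stays high if $\theta<\pi$, and its low cells are far to the west if $\theta=\pi$. So it would lie in $D$, contrary to $(*)$.

Call an extremal frame *tight* if only finitely many eligible ports facing $D$ are open. By the previous paragraph, a tight frame exists. If in some tight frame all these ports are dead, Lemma 7.2 gives (C). So assume that each tight frame has an alive one, and mark its rightmost alive one. We derive a contradiction.

We construct tight frames $\alpha_n$, with marked ports $e_n$ pointing into wedges $W_n$. Start with any tight frame, and let $W_0$ be its face. At step $n$, let $\mathcal{F}_n$ be the set of outgrowths of $(W_n,e_n)$ that turn $\alpha_n$ into a tight frame and mark its rightmost alive eligible port.

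The construction will keep $W_n$ inside the fronts of all earlier gates, with $e_n$ a descendant of their ports. So a member of $\mathcal{F}_n$ gives a member of each earlier family, grown inside the front of that family's gate. By firmness, its marked port crosses no earlier cut.

If we extend a member by an alive safe path running in $W_n$, we obtain another member. This is because all eligible ports to the right of the new tip remain dead, by Lemma 7.1. In particular, $\mathcal{F}_n$ is a family.

Lemma 7.5 gives a firm gate for $\mathcal{F}_n$, with front $G_n$. No alive safe path in $G_n$ has its tip crossing the new cut or an earlier one, so $G_n$ is alive by Corollary 7.4(b). By Lemma 7.6 it has a safe ray $R_n$. By Corollary 7.4(a), we may choose $R_n$ to depend only on the type of $G_n$. Its direction is $\theta$.

Grow $R_n$, and grow on its right side the distant forests of Lemma 7.8. These can be taken inside $G_n$. If $\theta<\pi$, all cuts have bounded height, by the last sentence of Lemma 7.5. If $\theta=\pi$, no cut runs west to infinity, since by the same sentence that would require an infinite path running south.

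Let $\alpha_{n+1}$ be the resulting tight frame, whose face lies to the right of $R_n$. The eligible ports to the right of the gate are still dead, so $e_{n+1}$ descends from the port of the gate. Let $W_{n+1}$ be the part of $G_n$ into which it points. This completes step $n$.

Only finitely many types occur. Choose $i<j$ such that $G_i$ and $G_j$ have the same type, under a translation by $\vec v$. Let $F_n$ be the set of cells of $G_n$ strictly to the right of $R_n$, and let $\overline F_n$ be $F_n$ together with the cells grown by $R_n$. These sets are determined by the type. Since $G_j\subseteq W_{i+1}$,
$$\overline F_i+\vec v=\overline F_j\subseteq F_i.$$

Let $u$ be the sequence of ports from the port of gate $i$ up to, but excluding, that of gate $j$. Their targets lie in $\overline F_i$. They are occupied when gate $j$ is reached, so they lie outside $\overline F_i+\vec v$. Hence the targets of $u,u+\vec v,u+2\vec v,\dots$ are all distinct, and these sequences form a ray inside $\overline F_i$.

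By $(*)$, applied to the frame of gate $i$, the vector $\vec v$ has direction $\theta$. Then $R_i+n\vec v$ meets $R_i$ for some $n\ge1$. But the cells grown by $R_i+n\vec v$ lie in $F_i$, which is disjoint from $R_i$. This is the required contradiction. $\square$

*Proof (of Theorem 4.3).* (1) Let all ports be eligible, and apply Proposition 7.9 with $K=H+2$. We construct a terminal assembly that is eventually periodic on $\mathbb{N}\times\{0,\dots,H\}$.

Suppose that an assembly contains an eastward ray $E$, which we extend back through the tree to the root edge. The region $U$ to its right lies in a horizontal half-strip. We may discard all tiles in $U$ other than those of $\sigma$, and refill $U$ in an eventually periodic way by Lemma 7.7. This affects nothing on the other side of $E$. We now consider the three outcomes.

- In case (A), let $E$ be the uppermost ray. Each distant cell of $E$ has cells of $H+1$ other rays below it. So all but finitely many cells of $\mathbb{N}\times\{0,\dots,H\}$ lie in $U$.
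- In case (B), keep only $\sigma$, the ray $E$, and its distant teeth, and refill $U$. The distant faces between consecutive teeth are translates of one another. Finish one of them and copy the result to all later ones. Each face meets the strip in a bounded set, so the strip is eventually periodic.
- In case (C), finish $D$ as stated. Only finitely many added tiles lie in $\mathbb{N}\times\{0,\dots,H\}$, and the floor is periodic. If the floor is carried by a ray $E$, refill $U$ as well.

In each case, extend the result to a terminal assembly. This does not change the finished faces. Its black tiles form $X$, so $X$ is eventually periodic on the eastern half of the strip. Applying the argument to the mirror image of $\mathcal{T}$ handles the western half. Thus the strip meets $X$ in finitely many points and horizontal arithmetic progressions.

(2) Let $\Gamma$ be an infinite boundary curve. By mirror symmetry, it suffices to treat its forward direction. Choose a side on $\Gamma$ beyond which $\Gamma$ does not cross the root edge, and let $\Gamma^+$ be the part of $\Gamma$ from there on. Enlarge $\sigma$ to contain the cell of $X$ on that side. Let $s$ be the position from which this tile faces the side. Apply Proposition 7.9 with $K=1$.

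The curve $\Gamma^+$ crosses no edge between two cells of $X$, and every producible assembly lies in $X$. So $\Gamma^+$ stays in the face that $s$ faces.

If an eligible eastward ray $E$ exists, then $\Gamma^+$ lies in the region $U$ to its right. Refilling $U$ as above shows that $X$ is eventually periodic on $U$ and its boundary.

Otherwise (C) holds, the floor is the ground, and $s$ faces $D$. Finish the eligible ports as in (C), and call the result $\alpha$. A terminal extension of $\alpha$ can add tiles in $D$ only as descendants of ports to the right of $s$, and these stay to the right of $\Gamma^+$. So all cells of $X$ that touch $\Gamma^+$ from the left belong to $\alpha$. Hence $\Gamma^+$ is also part of a boundary curve of $\operatorname{dom}\alpha$. Being infinite, it runs along the eventually periodic half-strip at the ceiling.

In either case, $\Gamma^+$ goes to infinity in an eventually periodic half-strip, and each step is determined by the preceding step and the neighboring cells. It must eventually traverse two sides that correspond under the period, and from then on it repeats. $\square$
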